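\documentclass[11pt,letterpaper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\dth}{d_{\mathrm{Th}}}
\newcommand{\ep}{\epsilon}
\newcommand{\mb}{\overline{m}}
\DeclareMathOperator{\str}{stretch}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\im}{Im}

\title{The width of envelopes in the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper measures how far apart two geodesics of the Thurston metric
can be when they have the same endpoints. We work in the Teichm\"uller
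space $\T(S)$ of an arbitrary surface of finite type, closed or
punctured, and we make no thickness assumption. We determine which
maximally-stretched laminations force such geodesics to fellow travel,
and we find the best fellow-traveling constant up to a universal
additive error. For all other laminations we express the distance
between the geodesics in terms of the complement of the lamination.

\subsection*{Envelopes}

Thurston \cite{Thu} introduced the asymmetric distance
\[
  \dth(X,Y)=\log\,\sup_\alpha\frac{\ell_\alpha(Y)}{\ell_\alpha(X)},
\]
in which $\alpha$ runs over simple closed curves, and attached to
distinct points $X,Y$ a maximally-stretched lamination $\Lambda(X,Y)$.
There are usually many geodesics from $X$ to $Y$. Their union is the
\emph{envelope} $E(X,Y)$.

Dumas, Lenzhen, Rafi and Tao \cite[Theorem~1.1]{DLRT} described the
envelopes of the once-punctured torus: each is a segment of a stretch
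path, or a quadrilateral bounded by four such segments. For closed
surfaces, Pan and Wolf \cite{PW} proved that an envelope is a cone over
a cone and that it depends continuously on its endpoints. These results
leave open the size of an envelope, which is measured by its
\emph{width}
\[
  w(X,Y)=\sup_{\G,\G'}\,\sup_t\,\dth\big(\G(t),\G'(t)\big).
\]
Here $\G$ and $\G'$ are unit speed geodesics from $X$ to $Y$, starting
at time $0$. Bar-Natan \cite{BN} showed that the width is uniformly
bounded for the once-punctured torus and the four-times punctured
sphere. On larger surfaces it is unbounded in general \cite{LRT}.

As in \cite{DLRT}, a curve \emph{interacts} with a lamination if it is
a leaf or crosses a leaf. A lamination \emph{fills} if every curve
interacts with it. We write $\chi$ for the Euler characteristic of $S$.

\begin{theorem}[Width of envelopes]\label{thm:width}
There is a universal constant $C$ such that the following hold for
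every surface $S$ of finite type.
\begin{enumerate}
\item If every curve of length at most $4\pi|\chi|$ on $X$ interacts
with $\Lambda(X,Y)$, then
\[
  w(X,Y)\le\log|\chi|+C.
\]
\item Suppose every curve of length at most $C|\chi|^2$ on $X$
interacts with $\Lambda(X,Y)$. Let $\widehat\lambda$ be any completion
of $\Lambda(X,Y)$ and $\G\colon[0,T]\to\T(S)$ any geodesic from $X$ to
$Y$. Then both Thurston distances between $\G(t)$ and
$\str(Y,\widehat\lambda,t-T)$ are at most $\log|\chi|+C$, for all $t$.
\item There are $X,Y\in\T(S)$ such that $\Lambda(X,Y)$ fills and
$w(X,Y)\ge\log|\chi|-C$.
\item For a chain-recurrent lamination $\lambda$, the supremum of
$w(X,Y)$ over all pairs with $\Lambda(X,Y)=\lambda$ is finite if and
only if $\lambda$ fills.
\end{enumerate}
\end{theorem}

On the two surfaces treated in \cite{BN} every chain-recurrent
lamination fills, so (i) contains Bar-Natan's theorem. In general the
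hypotheses of (i) and (ii) involve only finitely many curves. In
particular they can hold in the generic situation, where $\Lambda(X,Y)$
is a single curve. Part (ii) then says that the whole envelope, whatever
its dimension, is coarsely one stretch segment.

When an envelope is wide, the cause can be located. Let $\lambda$ be a
lamination. By an \emph{arc} we mean a geodesic segment in the
complement of $\lambda$, not necessarily simple, that meets $\lambda$
orthogonally at both ends. In analogy with the arc metric of
\cite{LPST}, set
\[
  d_\lambda(Z,Z')=\log\max\Big(1,\ \sup_{\eta}
  \frac{\ell_\eta(Z')}{\ell_\eta(Z)}\Big),
\]
where $\eta$ runs over arcs. This depends only on the marked surfaces
obtained by cutting $Z$ and $Z'$ along $\lambda$, and not on how they
are glued back together.

\begin{theorem}[Distance within an envelope]\label{thm:distance}
Let $X\ne Y$ be any points of $\T(S)$ and let $\lambda=\Lambda(X,Y)$.
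If $Z,Z'\in E(X,Y)$ and $\dth(Z,Y)=\dth(Z',Y)$, then
\[
  d_\lambda(Z,Z')-C_S\ \le\ \dth(Z,Z')\ \le\
  \max\big(d_\lambda(Z,Z'),\,\log|\chi|\big)+C,
\]
where $C$ is universal and $C_S$ depends only on $S$.
\end{theorem}

\subsection*{Short curves}

For endpoints in the thick part, \cite[Theorem~1.2]{DLRT} relates the
minimum length of an interacting curve along a geodesic to the twisting
about that curve. Our method gives the length at every time at which the
curve is short, for arbitrary endpoints, using data from $Y$ alone.

\begin{theorem}\label{thm:short}
Let $\alpha$ interact with $\Lambda(X,Y)$. Let $\theta$ be the angle on
$Y$ at any one point where $\alpha$ crosses $\Lambda(X,Y)$, with
$\theta=0$ if $\alpha$ is a leaf. For $Z\in E(X,Y)$ put
$u=e^{-\dth(Z,Y)}$ and
\[
  F=u\,\ell_\alpha(Y)+
  \Big(\sin\theta\,\sinh\frac{\ell_\alpha(Y)}{2}\Big)^{u}.
\]
If either $F$ or $\ell_\alpha(Z)$ is at most $1/40$, then
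$F/2\le\ell_\alpha(Z)\le C|\chi|F$, where $C$ is universal.
\end{theorem}

For example, if $\ell_\alpha(Y)=1$ and the lamination twists about $2n$
times around $\alpha$, then $F$ has the form $u+e^{-nu}$. Its minimum is
$(1+\log n)/n$, which is the order of magnitude found in \cite{DLRT}.

\subsection*{Methods and related work}

We record the relative position of two leaves by a matrix of Penner's
lambda lengths \cite{Pen}. An optimal map $Z\to Y$ bounds the entries on
$Z$ from below in terms of those on $Y$. This is an exact form of the
horizontal and vertical estimates in \cite[Lemmas~3.4 and~3.5]{DLRT}.
An area argument supplies upper bounds (Section~\ref{sec:pairs}). We
pass from pairs of leaves to curves by summing over the gaps of the
lamination, a device familiar from Bonahon's work \cite{Bon}
(Section~\ref{sec:distance}). Theorem~\ref{thm:width} is proved in
Section~\ref{sec:width}.

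The closest precedent for the upper bounds is due to Calderon and Tao
\cite[Corollary~C]{CT}. They show that an optimal map rescales the
metric spine of the complement of the lamination, up to an error that
depends on the systole and the topology. They also observe that an
absence of short curves makes the short arcs fill, and
Lemma~\ref{lem:system} is a quantitative statement of that kind. Our
estimates do not involve the systole, and they also control the gluing
along the lamination.

The principle that geodesics are flexible only away from
$\Lambda(X,Y)$ was put forward by Lenzhen, Modami, Rafi and Tao
\cite{LMRT}. They prove that a geodesic does not backtrack in the curve
graph of a non-annular subsurface meeting the lamination, and they treat
``nearly filling'' laminations. Theorems~\ref{thm:width}
and~\ref{thm:distance} establish the principle for $\dth$ itself. See
\cite{Nol} for examples of the flexibility that remains. Our results are
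metric in nature; we do not address the extension of the topological
results of \cite{PW} to punctured surfaces.

\section{Background}

\subsection{Constants}

The surface $S$ is oriented, has no boundary, and has $\chi<0$ and
$\dim\T(S)>0$. Its hyperbolic structures are complete and have area
$2\pi|\chi|$. The letter $C$ denotes a universal constant whose value
may change, and $a\prec b$ means $a\le Cb$. These constants do
\emph{not} depend on $S$.

\subsection{Laminations and plaques}

A \emph{curve} is an essential, non-peripheral simple closed curve. By
the collar lemma \cite[Chapter~4]{Bus}, if its geodesic has length
$\ell$, then the points at distance $r$ from it with
$\sinh r\sinh(\ell/2)<1$ form an embedded annulus. Disjoint curves have
disjoint collars. When $\ell\le1$, the injectivity radius on the
boundary of the collar is at least $\arcsinh1$.

A geodesic lamination $\lambda$ may have leaves that go out cusps, but
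it will always contain a nonempty compact sublamination. It has finitely
many sublaminations, and it meets a transverse geodesic in a set of
measure zero \cite{CEG,BS}. A \emph{region} is the metric completion of
a component of $S\setminus\lambda$. Its boundary consists of closed
leaves and of infinite leaves that are asymptotic in \emph{spikes}. A
\emph{completion} of $\lambda$ is a lamination containing $\lambda$
whose regions are ideal triangles. A lamination is
\emph{chain-recurrent} if it is a Hausdorff limit of multicurves.

Lift $\lambda$ to $\widetilde\lambda\subset\HH$. A \emph{plaque} is the
closure of a component of $\HH\setminus\widetilde\lambda$, and its
boundary leaves are its \emph{sides}. Leaves and plaques for different
hyperbolic structures are identified through the circle at infinity.
Arcs are the projections of common perpendiculars of sides of a plaque.
Behind a side $a$ lies a closed half-plane $H_a$, whose ideal boundary
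is the \emph{shadow} of $a$. A half-plane at distance at most $1/2$ from
a point subtends an angle greater than $2\pi/3$ there. Hence
\begin{equation}\label{eq:three}
  \text{no point of a plaque is within distance $1/2$ of three of its
  sides.}
\end{equation}

\subsection{Tight maps and stretch paths}\label{sec:tight}

Call a homeomorphism $f\colon Z\to Y$ in the preferred homotopy class
\emph{$\lambda$-tight with factor $K\ge1$} if it is $K$-Lipschitz and
takes each leaf of $\lambda$ on $Z$ to the same leaf on $Y$, multiplying
arc length by $K$. We also write $f$ for its equivariant lift to $\HH$.
Tight maps compose, and their factors multiply. We use the following
results of Thurston \cite[Sections~4 and~8]{Thu}; see also
\cite[Sections~2.6, 2.7 and~5.2]{DLRT}.

\begin{itemize}
\item The least Lipschitz constant of a map $Z\to Y$ in the preferred
class is $e^{\dth(Z,Y)}$. If $Z\ne Y$, it is attained by a
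$\Lambda(Z,Y)$-tight map.
\item If there is a $\lambda$-tight map $Z\to Y$ with factor $K$, then
$\dth(Z,Y)=\log K$. If also $K>1$ and $\lambda$ is chain-recurrent, then
$\lambda\subset\Lambda(Z,Y)$.
\item If $Z\in E(X,Y)\setminus\{X,Y\}$, then
$\Lambda(X,Y)\subset\Lambda(X,Z)\cap\Lambda(Z,Y)$.
\item For a completion $\widehat\lambda$, the point
$Y_t=\str(Y,\widehat\lambda,t)$ is obtained by multiplying the shearing
coordinates of $Y$ by $e^t$. For $s<t$ there is a
$\widehat\lambda$-tight \emph{stretch map} $Y_s\to Y_t$ with factor
$e^{t-s}$, and $\Lambda(Y_s,Y_t)\subset\widehat\lambda$.
\end{itemize}

In particular, for every $Z\in E(X,Y)$ there are $\Lambda(X,Y)$-tight
maps $X\to Z\to Y$.

\subsection{Pairs of geodesics}\label{sec:matrix}

Let $a,b\subset\HH$ be disjoint geodesics at distance $v=v(a,b)\ge0$.
Label their ends so that $a_-,a_+,b_+,b_-$ are in cyclic order, and fix
$x\in a$ and $y\in b$. For an end $\xi$ of $a$ and an end $\zeta$ of
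$b$, let $x_t$ and $y_t$ move at unit speed from $x$ and $y$ toward
$\xi$ and $\zeta$, and set
\[
  p(\xi,\zeta)=\lim_{t\to\infty}\exp\big(\tfrac12d(x_t,y_t)-t\big).
\]
This is the lambda length of the horocycles at $\xi$ and $\zeta$ through
$x$ and $y$. It vanishes if $\xi=\zeta$. Define
\[
  M(x,y)=\begin{pmatrix}m_{11}&m_{12}\\ m_{21}&m_{22}\end{pmatrix}
  =\begin{pmatrix}p(a_+,b_-)&p(a_+,b_+)\\
  p(a_-,b_-)&p(a_-,b_+)\end{pmatrix}.
\]
Reversing both geodesics exchanges $m_{11}$ with $m_{22}$ and $m_{12}$
with $m_{21}$. Moving $x$ or $y$ a distance $s$ multiplies each entry by
$e^{\pm s/2}$.

After an isometry, possibly reversing orientation, we may assume that
$a_-=\infty$, $a_+=0$, $x=i$, and that $b$ lies to the right of $a$. We
call this \emph{standard position}. Then
$M(x,y)\in\mathrm{SL}(2,\mathbf R)$ is the isometry taking $(a,x)$ to
$(b,y)$, so $b_+=m_{12}/m_{22}$ and $b_-=m_{11}/m_{21}$. With
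$d=d(x,y)$, direct computation gives
\begin{equation}\label{eq:products}
  m_{11}m_{22}=\cosh^2\tfrac v2,\qquad m_{12}m_{21}=\sinh^2\tfrac v2,
  \qquad \|M(x,y)\|=e^{d/2},
\end{equation}
where $\|\cdot\|$ is the operator norm, and also
$4\sinh^2(d/2)=(m_{11}-m_{22})^2+(m_{12}+m_{21})^2$. Therefore
\begin{equation}\label{eq:norm}
\begin{gathered}
  \max(m_{11},m_{22})\le e^{d/2}\le
  \max(m_{11},m_{22})+\max(m_{12},m_{21}),\\
  m_{12}+m_{21}\le d\,e^{d/2}.
\end{gathered}
\end{equation}

Disjoint intervals $I=[p,q]$ and $J=[r,s]$ of $\partial\HH$ have
cross-ratio
\[
  [I,J]=\frac{(r-p)(s-q)}{(r-q)(s-p)},
\]
which increases with $I$ and $J$. Let $a,b$ be non-asymptotic sides of a
plaque. Their shadows have cross-ratio $\coth^2(v/2)$, and the two
intervals between their shadows have cross-ratio $\cosh^2(v/2)$. By
monotonicity, four distinct sides in the cyclic order $a,c,b,e$ satisfy
\begin{equation}\label{eq:linked}
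  \sinh\tfrac{v(a,b)}2\,\sinh\tfrac{v(c,e)}2\ge1.
\end{equation}

\section{Pairs of leaves under a tight map}\label{sec:pairs}

In this section $f\colon Z\to Y$ is $\lambda$-tight with factor $K$. Fix
points $x,y$ on distinct leaves $a,b$ of $\widetilde\lambda$ on $Z$. Let
$v$ and $v_Y$ be the distances between these leaves on $Z$ and $Y$. Let
$m_{ij}$ be the entries of $M(x,y)$, and let $\mb_{ij}$ be the $K$-th
roots of the entries of $M(fx,fy)$. Our goal is to show that $m_{ij}$ is
nearly determined by $\mb_{ij}$.

\begin{lemma}\label{lem:lower}
We have $\mb_{ij}\le m_{ij}$ and $m_{ii}\le\cosh^2(v/2)\,\mb_{ii}$. Also
$\sinh(v_Y/2)^{1/K}\le\sinh(v/2)$, so that $v\le1$ implies $v_Y\le1$.
\end{lemma}

\begin{proof}
The first inequality is the limit of
$d(fx_t,fy_t)-2Kt\le K\big(d(x_t,y_t)-2t\big)$. The others follow from
it and \eqref{eq:products}, using $\mb_{11}\mb_{22}\ge1$ for the second.
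\end{proof}

\subsection{An area estimate}

Let $N_\ep$ be the set of points $z$ in the universal cover of $Y$ that
lie strictly between $a$ and $b$ and satisfy $d(z,a)+d(z,b)\le\ep$. We
say that $N_\ep$ \emph{embeds} if it is disjoint from its nontrivial
deck translates.

\begin{lemma}\label{lem:area}
Suppose $N_\ep$ embeds, where $0<\ep\le1/2$. Put $\kappa=\ep^{-1/K}$ and
$\rho=\tanh(v_Y/2)^{1/K}$. If $\kappa\rho\le1/8$, then
\[
  v\prec|\chi|\kappa\rho,\qquad
  \frac{m_{12}}{m_{22}}\prec|\chi|\kappa\,\frac{\mb_{12}}{\mb_{22}},
  \qquad
  \frac{m_{21}}{m_{11}}\prec|\chi|\kappa\,\frac{\mb_{21}}{\mb_{11}}.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first two inequalities. Use
standard position on both surfaces, so that $f(it)=it^K$. The function
$\psi=\frac1K\log\im f$ is $1$-Lipschitz. Letting $t\to\infty$ in
$d(fz,it^K)\le Kd(z,it)$ shows that
\begin{equation}\label{eq:busemann}
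  \psi(z)\ge\log\im z.
\end{equation}

Let $p<q\le\infty$ be the endpoints of $b$ on $Y$. Thus
$p^{1/K}=\mb_{12}/\mb_{22}$ and $p/q=\rho^{2K}\le1/64$. If $p=0$, then
$v=m_{12}=0$ and we are done, so assume $p>0$. Put
\[
  h_0=2p/\ep,\qquad h_1=\ep q/8,\qquad y_0=h_0^{1/K},\qquad
  y_1=h_1^{1/K}.
\]
Then $y_0/y_1\le16(\kappa\rho)^2\le1/4$.

For $h_0<h<h_1$, let $\sigma_h$ be the horizontal segment at height $h$
from $a$ to its first intersection with $b$. Its Euclidean length is $p$
if $q=\infty$. Otherwise it is the smaller root $u$ of $(u-p)(q-u)=h^2$,
and $q-u\ge q/4$ gives $u\le p+4h^2/q$. So $\sigma_h$ has hyperbolic
length at most $p/h+4h/q\le\ep$, and its interior lies in $N_\ep$. Let
$\Omega$ be the preimage under $f$ of the union of these interiors. It
projects injectively to $Z$, so its area is at most $2\pi|\chi|$.

Each $f^{-1}(\sigma_h)$ is a path from $a$ to $b$ on which
$\psi=\frac1K\log h$. Consequently, if a geodesic $c$ separates $a$ from
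$b$, then $\psi(c\cap\Omega)$ contains $(\log y_0,\log y_1)$. We apply
this to two families of geodesics.

First let $c$ be a vertical line with real part in $(0,m_{12}/m_{22})$,
and let $ds$ be hyperbolic arc length on $c$. By \eqref{eq:busemann},
\[
  \int_{c\cap\Omega}\frac{ds}{\im z}\ge
  \int_{c\cap\Omega}e^{-\psi}\,|d\psi|\ge
  \frac1{y_0}-\frac1{y_1}\ge\frac3{4y_0}.
\]
Integrating over the real part gives
$\operatorname{area}(\Omega)\ge\frac3{4y_0}\,m_{12}/m_{22}$. Since
$y_0\le2\kappa p^{1/K}$, the second inequality follows.

Next suppose $v>0$, and let $c$ be orthogonal to the common
perpendicular of $a$ and $b$. Then $c\cap\Omega$ has length at least
$\log(y_1/y_0)$. In Fermi coordinates about the perpendicular, the area
element is $\cosh r\,dr\,dt$. Hence
\[
  \operatorname{area}(\Omega)\ge
  2v\sinh\Big(\frac12\log\frac{y_1}{y_0}\Big)\ge
  \frac{3v}4\sqrt{\frac{y_1}{y_0}}\ge\frac{3v}{16\kappa\rho}.\qedhere
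\]
\end{proof}

\begin{lemma}\label{lem:embed}
The set $N_\ep$ embeds in each of the following cases.
\begin{enumerate}
\item The leaves $a,b$ are sides of one plaque, and $\ep=1/2$.
\item The deck transformation $\alpha$ represents a curve, its axis
crosses $a$, $b=\alpha a$, and $\ep=\frac12e^{-\ell_\alpha(Y)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $z\in N_\ep$ lies on or behind a third side. The shortest
path from $z$ to $a$ meets that side within $1/2$ of both $a$ and $b$,
contrary to \eqref{eq:three}. So $N_\ep$ lies in the interior of the
plaque. If $\gamma N_\ep$ meets $N_\ep$, then $\gamma$ preserves the
plaque, and by \eqref{eq:three} it preserves $\{a,b\}$. Thus $\gamma$
has finite order and is trivial.

(ii) Put $\ell=\ell_\alpha(Y)$, and let $\theta$ be the angle between
$a$ and the axis on $Y$. Use Fermi coordinates $(r,t)$ about the axis,
with $a$ and $b$ crossing it at $t=-\ell/2$ and $t=\ell/2$. The
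hyperbolic sines of the signed distances to $a$ and $b$ are
\[
  u_\pm=\sin\theta\cosh r\sinh(t\pm\ell/2)-\cos\theta\sinh r.
\]
On $N_\ep$ we have $u_-<0<u_+$, so
$|u_++u_-|\le u_+-u_-\le\sinh\ep<2\ep$. The bound on the difference, and
then the bound on the sum, give
\[
  \sin\theta\cosh r\cosh t\,\sinh\tfrac\ell2<\ep,\qquad
  |\cos\theta\sinh r|<\ep\big(1+\coth\tfrac\ell2\big).
\]
Therefore $|\sinh r|\sinh(\ell/2)<\ep(1+e^{\ell/2})\le1$. So $N_\ep$
lies in the lifted collar of $\alpha$, and it can meet only its
translates by powers of $\alpha$. These lie in disjoint strips.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
If $\alpha$ is a leaf, then $\ell_\alpha(Z)=F$. Otherwise take a tight
map $Z\to Y$, with factor $K=1/u$. Let $a$ be a leaf crossing the axis
of $\alpha$ at angle $\theta$ on $Y$, and let $b=\alpha a$ and
$y=\alpha x$. By right-triangle trigonometry,
$\sinh(v_Y/2)=\sin\theta\sinh(\ell_\alpha(Y)/2)$. Since
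$v\le\ell_\alpha(Z)$, Lemma~\ref{lem:lower} gives
\[
  F\le\ell_\alpha(Z)+\sinh\big(\ell_\alpha(Z)/2\big).
\]
Thus $F\le2\ell_\alpha(Z)$ whenever $\ell_\alpha(Z)\le1$. Under either
hypothesis of the theorem, this proves the lower bound and shows that
$F\le1/20$.

With $\ep$ as in Lemma~\ref{lem:embed}(ii) we have $\kappa\le2e^{F/2}$
and $\rho\le F$. So $\kappa\rho\le1/8$, and Lemma~\ref{lem:area} gives
$v\prec|\chi|F$. The matrices $M(x,y)$ and $M(fx,fy)$ represent $\alpha$
on $Z$ and $Y$. The spectral radius of a nonnegative $2\times2$ matrix
is at least its larger diagonal entry, and exceeds that entry by at most
the geometric mean of the off-diagonal entries. By
Lemma~\ref{lem:lower},
\[
  e^{\ell_\alpha(Z)/2}\le
  \cosh^2\tfrac v2\;e^{\ell_\alpha(Y)/2K}+\sinh\tfrac v2
  \le e^{v}\,e^{\ell_\alpha(Y)/2K}.
\]
Hence $\ell_\alpha(Z)\le F+2v\prec|\chi|F$.
\end{proof}

\subsection{Two tight maps with the same target}

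Let $f'\colon Z'\to Y$ be a second $\lambda$-tight map, with factor
$K'$, and put $g=(f')^{-1}\circ f$. This is an equivariant homeomorphism
that multiplies arc length on leaves by $K/K'$. Primes will denote
quantities on $Z'$, computed at $gx$ and $gy$. When $K=K'$, the numbers
$\mb_{ij}$ are the same for $f$ and $f'$.

\begin{proposition}\label{prop:sides}
Suppose $K=K'$ and that $a,b$ are sides of one plaque.
\begin{enumerate}
\item If $v\le1/10$, then $v'\prec|\chi|v$.
\item We have $d(gx,gy)\le2v'+C|\chi|\,d(x,y)$.
\item If $a,c,b,e$ are distinct sides in cyclic order, then
$\coth\big(v'(c,e)/2\big)\le\cosh\big(v(a,b)/2\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:embed}(i), we may apply Lemma~\ref{lem:area} to $f'$,
with $\kappa\le2$, whenever $\rho\le1/16$. Since $\rho\le\sinh(v/2)$ by
Lemma~\ref{lem:lower}, this proves (i).

For (ii), we claim that the off-diagonal entries satisfy
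\begin{equation}\label{eq:off}
  m'_{ij}\prec|\chi|\cosh^2(v'/2)\,\mb_{ij}.
\end{equation}
If $\rho\le1/16$, this follows from Lemmas~\ref{lem:area}
and~\ref{lem:lower}. Otherwise $\mb_{12}\mb_{21}\ge\rho^2>1/256$. The
ratios $m'_{12}/\mb_{12}$ and $m'_{21}/\mb_{21}$ are then both at least
$1$, with product at most $256\sinh^2(v'/2)$, and \eqref{eq:off} follows
again. Put $d=d(x,y)$. Combining \eqref{eq:off} with \eqref{eq:norm} and
Lemma~\ref{lem:lower},
\[
  e^{d(gx,gy)/2}\le\cosh^2\tfrac{v'}2\,
  \big(\max(m_{11},m_{22})+C|\chi|(m_{12}+m_{21})\big)
  \le e^{v'}e^{d/2}(1+C|\chi|d).
\]
Taking logarithms gives (ii).

Finally, apply \eqref{eq:linked} on $Y$, and then Lemma~\ref{lem:lower}
to $f$ and to $f'$. We obtain
$\sinh(v(a,b)/2)\sinh(v'(c,e)/2)\ge1$, which is equivalent to (iii).
\end{proof}

\section{Distance within an envelope}\label{sec:distance}

In this section we prove Theorem~\ref{thm:distance}. We keep the maps
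$f$, $f'$ and $g$.

\subsection{Summing over gaps}

The \emph{gaps} of a curve $\gamma$ that crosses $\lambda$ are the
components of $\gamma\setminus\lambda$ on $Z$. Each lifts to a segment
$(x,y)$ joining two sides of a plaque. In the next lemma $K$ and $K'$
may differ.

\begin{lemma}\label{lem:gaps}
If $\gamma$ crosses $\lambda$, then
$\ell_\gamma(Z')\le\sum d(gx,gy)$, the sum being over the gaps of
$\gamma$. Moreover, suppose $L\ge K/K'$ and $d(gx,gy)\le L\,d(x,y)$
whenever $x,y$ lie on distinct sides of a plaque. Then
$\dth(Z,Z')\le\log L$.
\end{lemma}

\begin{proof}
Regard $\gamma$ as a deck transformation. The same leaves cross its axis
on $Z$ and on $Z'$, in the same order. Let $x_a$ and $z_a$ be the points
where such a leaf $a$ crosses the axis on $Z$ and on $Z'$. Fix one leaf
$a_0$, and for $a$ between $a_0$ and $\gamma a_0$ put
\[
  \tau(a)=d(x_{a_0},x_a)+d(z_{a_0},z_a).
\]
The image of $\tau$ is a compact subset of
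$[0,\ell_\gamma(Z)+\ell_\gamma(Z')]$. It has measure zero, since the
gaps have full measure in $\gamma$ on both surfaces.

We claim that $\tau(a)\mapsto gx_a$ is Lipschitz, with a constant that
may depend on all the data. Let $t=|\tau(a)-\tau(b)|$ and
$(m'_{ij})=M(gx_a,gx_b)$. By compactness, $gx_a$ is a bounded distance
from $z_a$. So \eqref{eq:norm}, applied to $M(z_a,z_b)$, shows that
$m'_{12}$ and $m'_{21}$ are $O(t)$. By Lemma~\ref{lem:lower},
\[
  m'_{ii}\le\cosh^2(v'/2)\,m_{ii}^{K/K'}
  \le\exp\big(t+Kt/2K'\big).
\]
Now \eqref{eq:norm} gives $d(gx_a,gx_b)=O(t)$, as claimed.

Extend this map over the complementary intervals by geodesic segments of
constant speed. The result is a Lipschitz path from $gx_{a_0}$ to
$\gamma gx_{a_0}$. Its length is the integral of its speed, which equals
$\sum d(gx,gy)$. This proves the first statement.

For the second we check that $\ell_\gamma(Z')\le L\,\ell_\gamma(Z)$ for
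every curve. If $\gamma$ crosses $\lambda$, use the first statement. If
$\gamma$ is a leaf, the ratio of lengths is $K/K'$. Otherwise $\gamma$
preserves a plaque and none of its sides. Take $y=\gamma^jx$ in the
hypothesis, divide by $j$, and let $j\to\infty$.
\end{proof}

\subsection{The distance formula}

The lower bound in Theorem~\ref{thm:distance} needs one more lemma.

\begin{lemma}\label{lem:fold}
For each $\ep>0$ there is $R=R(S,\ep)$ with the following property. Let
$Z\in\T(S)$, let $H\subset\HH$ be a closed half-plane, and suppose every
nontrivial deck transformation moves $x\in\partial H$ by at least $\ep$.
Then some deck transformation $\gamma$ satisfies
$\gamma(\HH\setminus H)\subset H$ and $d(x,\gamma x)\le R$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $R\to\infty$, normalized to have
the same $H$ and $x$. A subsequence of the deck groups converges
geometrically to a discrete group of coarea at most $2\pi|\chi|$
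\cite[Chapter~3]{CEG}. Its limit set is the whole circle, so it contains
a hyperbolic element with both fixed points in the interior of the ideal
boundary of $H$. A power of this element maps the closure of
$\HH\setminus H$ into the interior of $H$, where both are taken in the
closed disk. The approximating elements eventually do the same, and they
move $x$ a bounded amount. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
There are $\lambda$-tight maps from $Z$ and $Z'$ to $Y$ with the same
factor. For $x,y$ on distinct sides of a plaque we have
$v'\le e^{d_\lambda(Z,Z')}v$ and $v\le d(x,y)$. By
Proposition~\ref{prop:sides}(ii) and Lemma~\ref{lem:gaps},
\[
  \dth(Z,Z')\le\log\big(2e^{d_\lambda(Z,Z')}+C|\chi|\big).
\]
This gives the upper bound.

For the lower bound, let $[x,y]$ be the common perpendicular of two
sides $a,b$ of a plaque on $Z$. If $v\le1/10$, then $v'/v\prec|\chi|$ by
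Proposition~\ref{prop:sides}(i). Assume $v>1/10$, and let $R=R(S,\ep)$
for a small universal $\ep$. We claim that some deck transformation
$\gamma$ satisfies
\begin{equation}\label{eq:fold}
  \gamma(\HH\setminus H_a)\subset H_a,\qquad d(x,\gamma x)\le R+2v.
\end{equation}
By Lemma~\ref{lem:fold}, we may assume that some primitive $\delta$
moves $x$ by less than $\ep$.

Suppose $\delta a\ne a$. For small $\ep$, the element $\delta$ moves
each point at distance $1$ from $x$ by less than $1$. So each half-plane
bounded by $a$ meets its own image. As $a$ and $\delta a$ are disjoint,
$H_a$ and $\delta H_a$ must be nested. Hence one of the leaves
$\delta^{\pm1}a$ lies on the same side of $a$ as $y$. This leaf is
disjoint from $a$ and passes within $\ep$ of $x$. For small $\ep$ it is
therefore nearly parallel to $a$ near $x$, and it crosses $[x,y]$ within
$1/10$ of $x$. That is impossible, since $[x,y]$ lies in a plaque.

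Thus $a$ is the axis of $\delta$, with translation length $\ell<\ep$.
Since $b$ and $\delta b$ are disjoint, the projection of $b$ to $a$ has
length at most $\ell$, which means $\sinh v\sinh(\ell/2)\ge1$. So the
boundary of the lifted collar has a point $x_1\in H_a$ with $[x,x_1]$
perpendicular to $a$ and $d(x,x_1)\le v$. Apply Lemma~\ref{lem:fold} at
$x_1$ to the half-plane inside $H_a$ whose boundary is perpendicular to
$[x,x_1]$. This proves \eqref{eq:fold}.

Let $h$ be the lift of an $L$-Lipschitz map $Z\to Z'$, where
$L=e^{\dth(Z,Z')}$. The inclusion in \eqref{eq:fold} depends only on the
circle at infinity, so it holds on $Z'$ as well. Thus $h(x)$ or
$h(\gamma x)$ lies in $H_a$, and $d(h(x),H_a)\le L(R+2v)$. The same
applies to $y$ and $H_b$. We conclude that
\[
  v'\le L(2R+5v)\le L(20R+5)\,v.
\]
Taking the supremum over all arcs completes the proof.
\end{proof}

\section{Width of envelopes}\label{sec:width}

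\subsection{Thin envelopes}

Let $\lambda$ be chain-recurrent, and let $\A$ be a finite set of
disjoint simple arcs. We call $\A$ a \emph{filling system} if each
region of $\lambda$ satisfies one of two conditions:
\begin{itemize}
\item it is a pair of pants bounded by closed leaves and cusps; or
\item $\A$ cuts it into disks, once-punctured disks, and annuli having a
closed leaf as one boundary component. We call these the \emph{pieces}.
\end{itemize}
The upper bounds in Theorem~\ref{thm:width} will come from the following
statement.

\begin{proposition}\label{prop:thin}
Suppose $Z$ and $Z'$ admit $\lambda$-tight maps to $Y$ with the same
factor, and that the arcs of a filling system $\A$ have length at most
$1$ on both $Z$ and $Z'$. Then $\dth(Z,Z')\le\log|\chi|+C$.
\end{proposition}

Before proving it, we show how filling systems arise. We use Parlier's
form of the Bers theorem \cite[Theorem~1.1]{Par}: a finite-area
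hyperbolic surface $W$ with closed geodesic boundary has a pants
decomposition by curves of length at most
$\max(\ell(\partial W),\operatorname{area}W)$.

\begin{lemma}\label{lem:system}
Let $0<r\le1$. If every curve of length at most $4\pi|\chi|/r$ on $X$
interacts with $\lambda$, then there is a filling system whose arcs have
length less than $r$ on $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:linked}, the arcs of length less than $1$ are simple and
disjoint, and so there are finitely many. Fix a region $W$. By the
coarea formula there is $t\in(0,r/2)$, with $2t$ not the length of an
arc, such that the level set at distance $t$ from $\partial W$ has
length at most $4\pi|\chi|/r$.

In a plaque the $t$-neighborhoods of the sides are convex. Two of them
meet exactly when the sides are less than $2t$ apart, and no three meet,
by \eqref{eq:three}. So if we cut $W$ along the arcs of length less than
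$2t$, the level set consists of one simple loop along each boundary
cycle of each resulting component $U$.

Suppose some boundary cycle of $U$ contains an arc or a spike. Its loop
is disjoint from $\lambda$ and has length at most $4\pi|\chi|/r$. By
hypothesis it cuts off from $W$ a disk, a once-punctured disk, or an
annulus about a closed leaf. Such a subsurface contains no arc and no
spike, so it lies on the side of the loop away from the cycle. Hence $U$
has one of the three permitted types.

Otherwise $U=W$ is bounded by closed leaves of total length at most
$4\pi|\chi|/r$. By Parlier's theorem and the hypothesis, $W$ is a pair
of pants.
\end{proof}

Now assume the hypotheses of Proposition~\ref{prop:thin}. Let $U$ be a
lift of a piece to a plaque. The sides of the plaque that meet $U$ are
its \emph{walls}. Consecutive walls are either asymptotic or joined by a
lift of an arc of $\A$. In the latter case, the interval between their
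shadows that lies behind the arc is a \emph{window}. By Gauss--Bonnet
there are two possibilities:
\begin{itemize}
\item The piece is a disk, and $U$ has at most $2|\chi|+2$ walls.
\item The stabilizer of $U$ is generated by an element $\delta\ne1$. The
walls form a sequence $(a_j)_{j\in\mathbf Z}$ with $\delta a_j=a_{j+n}$
and $1\le n\le2|\chi|$, together with the axis of $\delta$ if $\delta$
is hyperbolic.
\end{itemize}
The circle at infinity is the union of the shadows of the walls, the
windows, and the fixed points of $\delta$. Call two distinct walls
\emph{neighbors} unless they are $a_i$ and $a_j$ with $|i-j|>2n$.

\begin{lemma}\label{lem:walls}
If the walls $a,b$ are neighbors, then $v'\prec|\chi|(1+v)$.
\end{lemma}

\begin{proof}
We may assume $v'>0$. Normalize on $Z'$ so that $a$ and $b$ are the
semicircles $|z|=1$ and $|z|=e^{v'}$. The intervals between their
shadows are $I_\pm=\pm[1,e^{v'}]$. An interval $J\subset[0,v']$
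determines intervals $J_\pm=\pm\exp(J)\subset I_\pm$, and
\[
  [J_+,J_-]=\cosh^2(|J|/2).
\]
We make two observations.
\begin{enumerate}[label=(\alph*)]
\item If $J_+$ and $J_-$ lie in shadows of walls $c$ and $e$, then
$|J|\le v$. Indeed $[J_+,J_-]\le\coth^2(v'(c,e)/2)$, and
Proposition~\ref{prop:sides}(iii) applies.
\item If one of $J_\pm$ lies in a window, then $|J|\le1$. Indeed $J_+$
and $J_-$ then lie in the two intervals between the shadows of the walls
that flank the window, and these walls are at most $1$ apart on $Z'$.
\end{enumerate}
If the piece is a disk, cut $[0,v']$ at the points corresponding to
endpoints of walls. This gives at most $C|\chi|$ intervals, each of type
(a) or (b), and the lemma follows.

In the remaining cases we single out two \emph{tails} in $I_+\cup I_-$,
with the following properties. At most $C|\chi|$ endpoints of walls lie
outside the tails, and $|J|\le\max(v,3)$ whenever one of $J_\pm$ lies in
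a tail. Cutting at those endpoints and at the ends of the tails then
finishes the proof. To describe the tails, use a coordinate in which
$\delta z=e^\ell z$ and the $a_j$ have positive endpoints. If $\delta$
is parabolic, use $\delta z=z+1$ instead, set $\ell=0$, and read
$-\infty$ for the endpoint $0$ below.

Suppose $a=a_0$ and $b=a_k$ with $0<k\le2n$. Let $\xi$ be the larger
endpoint of $a$. One of $I_\pm$ lies in $[\xi,\delta^2\xi]$. The other
contains the tails $[0,\delta^{-1}\xi]$ and $[\delta^3\xi,\infty]$. Each
tail has cross-ratio $1+e^{-\ell}+e^{-2\ell}\le3$ with
$[\xi,\delta^2\xi]$, which gives $|J|\le3$.

Suppose instead that $a$ is the axis of $\delta$ and that $b$ has
endpoints $\xi<\zeta$. The intervals $I_\pm$ are $[0,\xi]$ and
$[\zeta,\infty]$, and we take the tails $[0,\delta^{-1}\zeta]$ and
$[\delta\xi,\infty]$. Each tail has cross-ratio $(1-e^{-\ell})^{-1}$
with the interval that does not contain it. Since $a$ covers a closed
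leaf, $\ell$ is the same on $Z$ and $Z'$. Computing on $Z$, this
cross-ratio is at most $[I_+,I_-]=\cosh^2(v/2)$. So $|J|\le v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
We show that $\ell_\gamma(Z')\prec|\chi|\,\ell_\gamma(Z)$ for every
curve $\gamma$. Closed leaves have equal lengths on $Z$ and $Z'$.
Suppose $\gamma$ crosses $\lambda$. By Lemma~\ref{lem:gaps}, it suffices
to prove
\begin{equation}\label{eq:goal}
  d(gx,gy)\prec|\chi|\,d
\end{equation}
for each gap $(x,y)$, where $d=d(x,y)$. If $d\le1/10$, this follows from
Proposition~\ref{prop:sides}(i) and~(ii). If the gap lies in a region
that is a pair of pants, then that region has the same boundary lengths
on $Z$ and $Z'$. So $v'=v$, and Proposition~\ref{prop:sides}(ii) applies
again.

Otherwise, let $z_1,\dots,z_k$ be the successive points where the gap
crosses lifts of $\A$. The collar lemma, applied to the double of the
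region, shows that distinct lifts are more than $1$ apart. So $k\le d+1$.
Let $x_j$ be the nearer endpoint of the arc through $z_j$, and put
$x_0=z_0=x$ and $x_{k+1}=z_{k+1}=y$. Then
$d(x_j,x_{j+1})\le d(z_j,z_{j+1})+1$.

The segment $[z_j,z_{j+1}]$ lies in a lifted piece $U$, and $x_j$ and
$x_{j+1}$ lie on walls of $U$. These walls are equal or are neighbors.
Indeed, since $\gamma$ is simple, the segment does not cross its
$\delta$-translate. So unless it ends on the axis of $\delta$, its ends
are at most one period apart on $\partial U$, and the indices of the
walls differ by at most $n+1\le2n$. By Lemma~\ref{lem:walls} and
Proposition~\ref{prop:sides}(ii), and because $g$ is isometric on
leaves,
\[
  d(gx,gy)\prec|\chi|\sum_{j=0}^k\big(1+d(x_j,x_{j+1})\big)
  \prec|\chi|(d+1).
\]
As $d>1/10$, this is \eqref{eq:goal}.

Finally, suppose $\gamma$ is disjoint from $\lambda$. Since $\A$ is a
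filling system, $\gamma$ crosses it, say $k$ times, and
$1\le k\le\ell_\gamma(Z)$. Apply the same subdivision to one period of
the axis, choosing $x_{k+1}=\gamma x_1$. This gives
$\ell_\gamma(Z')\le d(gx_1,\gamma gx_1)\prec|\chi|\,\ell_\gamma(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(i) and (ii)]
Let $\lambda=\Lambda(X,Y)$. For (i), apply Lemma~\ref{lem:system} with
$r=1$. By Lemma~\ref{lem:lower}, the resulting arcs have length at most
$1$ throughout $E(X,Y)$. Now apply Proposition~\ref{prop:thin}.

For (ii), take $r$ to be a small universal multiple of $1/|\chi|$. By
Proposition~\ref{prop:sides}(i), the arcs then have length at most $1$
on $\str(Y,\widehat\lambda,-T)$ as well. By Lemma~\ref{lem:lower} this
persists along both $\G$ and the stretch path. So
Proposition~\ref{prop:thin} applies at each time, in both directions.
\end{proof}

\subsection{Wide envelopes}

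To build wide envelopes we follow two stretch paths backward from $Y$,
and then find a point $X$ that precedes both. Call a lamination
\emph{spiked} if none of its regions contains a cusp or has a closed
boundary leaf. The regions of such a lamination can be triangulated by
finitely many geodesics that run between spikes. No triangle is
self-folded, so each added edge can be flipped.

\begin{proposition}\label{prop:ancestor}
Let $\lambda$ be chain-recurrent and let $\mu\supset\lambda$ be spiked.
If $Z$ and $Z'$ admit $\mu$-tight maps to $Y$, then there is $X$ with
$\Lambda(X,Y)=\lambda$ and $Z,Z'\in E(X,Y)$.
\end{proposition}

\begin{proof}
Choose a horocycle in each spike of $\mu$ on $Y$. By
Lemma~\ref{lem:lower} with $v=0$, two points on asymptotic leaves lie on
a common horocycle about their shared end exactly when their images
under a tight map do. So a $\mu$-tight map $V\to Y$, with factor $K_V$,
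determines a horocycle in each spike on $V$. For a geodesic $e$ joining
two spikes of a plaque, let $p_e(V)$ be its lambda length, and put
\[
  \Phi_e(V)=K_V\log p_e(V).
\]
By Lemma~\ref{lem:lower}, precomposing with a $\mu$-tight map does not
decrease $\Phi_e$. If that map is also tight along $e$, then $\Phi_e$ is
unchanged. In particular $\Phi_e(V)=\Phi_e(Y)$ when $e$ is a side. We
first find a $\mu$-tight map $X\to Y$ such that
\begin{equation}\label{eq:dominate}
  K_X>\max(K_Z,K_{Z'}),\qquad
  \Phi_e(X)\ge\max\big(\Phi_e(Z),\Phi_e(Z')\big)\ \text{ for all }e.
\end{equation}

Fix a triangulation $\Delta$ of the regions, with at most $r$ edges and
sides at each spike of a plaque. Suppose $e$ crosses $i\ge1$ lifted
edges. Consider the pair of lambda lengths from the initial spike of $e$
to the two ends of each crossed edge in turn. By the Ptolemy relation
\cite{Pen}, each step replaces one member of the pair $(p,q)$ by
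$(l_1p+l_2q)/l_3$, where $l_1,l_2,l_3$ are the lambda lengths of a
triangle of $\Delta$. The $i$-th step produces $p_e$.

Let $N_e$ be the result when all edges and sides have lambda length $1$.
Any $r$ consecutive steps replace both members of the pair, so
$2^{i/r}\le N_e\le2^i$. If instead all edges and sides have lambda
length in $[e^{-\ep},e^{\ep}]$, then induction gives
$|\log p_e-\log N_e|\le(2i+1)\ep$. Hence
\begin{equation}\label{eq:ptolemy}
  i\Big(\frac{\log2}r-3\ep\Big)\le\log p_e\le i(\log2+3\ep).
\end{equation}
In particular $\Phi_e(Z)$ and $\Phi_e(Z')$ are at most a fixed multiple
of $i$.

Now take any $\mu$-tight map $V\to Y$, and let
$V_s=\str(V,\mu\cup\Delta,-s)$. The lambda lengths of edges and sides on
$V_s$ are those on $V$ raised to the power $e^{-s}$, so they tend to
$1$. For large $s$, \eqref{eq:ptolemy} gives $\Phi_e(V_s)\ge e^si/(2r)$
for all $e$ that cross $\Delta$. So \eqref{eq:dominate} holds for all
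these $e$ at once when $s$ is large. Start from $V=Y$, and do this in
turn for $\Delta$ and for each triangulation obtained from $\Delta$ by
one flip. Every $e$ other than a side crosses one of them, and no
$\Phi_e$ ever decreases. The final point $X$ satisfies
\eqref{eq:dominate}.

Next we show that $Z\in E(X,Y)$; the proof for $Z'$ is the same. Let
$g\colon X\to Z$ be formed from the two tight maps to $Y$. It multiplies
arc length on leaves by $k=K_X/K_Z>1$. Let $x,y$ lie on distinct sides
of a plaque on $X$. Each nonzero entry of $M(x,y)$ has the form
$p_e(X)\exp((s+t)/2)$, where $s,t$ are the signed distances from $x,y$
to the relevant horocycles. The corresponding entry of $M(gx,gy)$ is
$p_e(Z)\exp(k(s+t)/2)$. By \eqref{eq:dominate}, the second entry is at
most the $k$-th power of the first.

This relation between nonnegative matrices is preserved by transposes
and products, since $\sum t_j^k\le(\sum t_j)^k$. Applying it to powers
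of $M^{\mathsf T}M$ gives $\|M(gx,gy)\|\le\|M(x,y)\|^k$ (compare
\cite{KO}). That is, $d(gx,gy)\le k\,d(x,y)$. By Lemma~\ref{lem:gaps},
\[
  \dth(X,Z)+\dth(Z,Y)\le\log k+\log K_Z=\dth(X,Y),
\]
and so $Z\in E(X,Y)$.

So far we know only that $\lambda\subset\Lambda(X,Y)$. Suppose $l$ is a
leaf of $\Lambda(X,Y)\setminus\lambda$. Complete $\lambda$ by adding
finitely many leaves whose ends run into spikes or cusps, or spiral to
closed boundary leaves. We can arrange that this completion
$\widehat\lambda$ omits $l$. Indeed, $l$ does not go out a cusp. If $l$
is an added leaf with both ends in spikes, flip it. If it spirals to a
boundary component of a region, reverse the spiraling of all added
leaves at that component.

Put $X'=\str(X,\widehat\lambda,-1)$. The composition $X'\to X\to Y$ is
$\lambda$-tight. Therefore $E(X,Y)\subset E(X',Y)$ and
\[
  \lambda\subset\Lambda(X',Y)\subset
  \widehat\lambda\cap\Lambda(X,Y)\subsetneq\Lambda(X,Y).
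\]
After finitely many such replacements the maximally-stretched lamination
is $\lambda$.
\end{proof}

We compute lengths along backward stretch rays as follows. Suppose a
closed geodesic $\gamma$ crosses a completion $\widehat\lambda$ finitely
many times. Its left and right turns in the triangles spell a cyclic
word in
\[
  \mathsf L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
  \mathsf R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Its holonomy is obtained by inserting
$\operatorname{diag}(e^{\sigma/2},e^{-\sigma/2})$ between consecutive
letters, where $\sigma$ is the shear on the leaf crossed \cite{Pen}. On
$\str(Y,\widehat\lambda,-s)$ these shears tend to $0$ as $s\to\infty$.
Thus $2\cosh(\ell_\gamma/2)$ tends to the trace of the word.

\begin{proof}[Proof of Theorem~\ref{thm:width}(iii)]
By enlarging $C$ we may assume that $|\chi|$ is large. Let $\alpha$ cut
off a one-holed torus or a twice-punctured disk, and let the other side
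have genus $h$ and $p$ punctures. The standard system of disjoint paths
with ends on $\alpha$ cuts this larger side into $p$ punctured monogons
and one polygon $P$ with $n=4h+p\ge|\chi|$ sides. The sides of $P$ fall
into \emph{blocks}: four consecutive sides, glued in a commutator
pattern, for each handle, and one side for each puncture. Cut the
smaller side by such paths into a quadrilateral or two punctured
monogons.

Let $\lambda$ consist of $\alpha$ and all these paths, spun to the left
about $\alpha$. Its regions are ideal polygons and punctured monogons,
so it fills. Take parallel copies of the paths so that the two sides of
$\alpha$ receive equally many ends, and join them into a multicurve. Its
images under powers of a Dehn twist about $\alpha$ converge to
$\lambda$, so $\lambda$ is chain-recurrent. Triangulate all regions
other than $P$ to obtain a spiked lamination $\mu$.

Choose two blocks so that each of the two chains of sides between them
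has at least $m$ sides, where $m\ge n/2-6$. Each block admits an
excursion that leaves $P$ and returns through the same block. For a
handle it crosses one leaf, and for a puncture it goes once around the
puncture. Let $\gamma$ be the loop that makes these two excursions and
crosses $P$ between them. We triangulate $P$ in two ways.

The first triangulation contains the two diagonals that cut off the
chains. The two blocks then lie in a polygon with at most $10$ sides, so
the word of $\gamma$ has at most $20$ letters. The second contains a
zigzag of diagonals between the two chains. The word of $\gamma$ then
contains $(\mathsf{LR})^{m-2}$ or $(\mathsf{RL})^{m-2}$, so its trace is
at least $2^{m-2}$.

Fix any $Y$. Let $Z$ and $Z'$ be obtained by stretching backward from
$Y$ along these two completions, for the same long time. Then
$\ell_\gamma(Z)\prec1$ and $|\chi|\prec\ell_\gamma(Z')$. The ratio of
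these lengths bounds the Lipschitz constant from below, so
$\dth(Z,Z')\ge\log|\chi|-C$. Proposition~\ref{prop:ancestor} provides
the point $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(iv)]
If $\lambda$ fills, apply part (i). Otherwise let $\beta$ be a curve
disjoint from $\lambda$. We enlarge $\lambda$ to a spiked lamination
$\mu$ disjoint from $\beta$, starting from $\mu=\lambda$. Suppose a
region of $\mu\cup\beta$ has a cusp, or a closed boundary leaf other
than $\beta$. Add a simple geodesic in that region running from this
cusp or leaf to a spike, if there is one, and otherwise back to the same
cusp or leaf. Each step removes one cusp or closed boundary component,
so the process ends.

Fix $Y$, a completion $\widehat\mu$ of $\mu\cup\beta$, and a
triangulation $\Delta$ of the regions of $\mu$ by geodesics between
spikes. Put
\[
  Z_s=\str(Y,\widehat\mu,-s),\qquad Z_s'=\str(Y,\mu\cup\Delta,-s).
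\]
Then $\ell_\beta(Z_s)=e^{-s}\ell_\beta(Y)$. On the other hand, $\beta$
crosses $\mu\cup\Delta$ finitely many times. Its word contains both
letters, since only finitely many edges enter each spike. The trace is
therefore at least $3$, and $\ell_\beta(Z_s')$ has a positive limit. So
$\dth(Z_s,Z_s')\to\infty$. By Proposition~\ref{prop:ancestor} there are
points $X_s$ with $\Lambda(X_s,Y)=\lambda$ and $Z_s,Z_s'\in E(X_s,Y)$.
Since $\dth(Z_s,Y)=\dth(Z_s',Y)$, we obtain $w(X_s,Y)\to\infty$.
\end{proof}

\end{document}
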